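\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\newcommand{\kop}{\mathcal K_{op}}
\newcommand{\uu}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nor}[1]{\lVert #1\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Averaging and elementary equivalence of $\rm II_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldbring and Sinclair showed that the theory of a II$_1$ factor is determined, up to opposites, by the theory of its unitary group as a $\Z_4$-metric space. We give a short proof in which the product is recovered by averaging one inner product over the unitary group. We also show that the action of $\Z_4$ can be omitted.
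\end{abstract}

\maketitle

\section*{Introduction}

Two II$_1$ factors are \emph{elementarily equivalent}, written $M\equiv N$, when every sentence of continuous logic has the same value in both. This relation, studied by Farah, Hart, and Sherman \cite{mtoa2,mtoa3}, is much coarser than isomorphism, although it still has continuum many classes \cite{BCI}. It is natural to ask how little of a factor one needs to see in order to know its class.

Goldbring and Sinclair \cite{GS} found that very little is needed. Give the unitary group $U(M)$ its $2$-norm metric and forget all of its algebraic structure except the isometry $u\mapsto iu$. The result is a \emph{$\Z_4$-metric space}, that is, a metric space with an isometric action of $\Z_4$. Writing $\kop$ for the class of algebras that are elementarily equivalent to their opposites, their main theorem reads as follows.

\begin{thm}[Goldbring--Sinclair]\label{main}
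For II$_1$ factors $M,N\in\kop$, we have $M\equiv N$ if and only if $U(M)\equiv U(N)$ as $\Z_4$-metric spaces.
\end{thm}

The proof in \cite{GS} develops the model theory of Banach pairs and compares several Ehrenfeucht--Fra\"iss\'e games by means of a syntactic transform of sentences. It then appeals to an argument of Kirchberg \cite{kirch} and to the decomposition theorem for Jordan homomorphisms of von Neumann algebras \cite{HS}. None of this is needed here. We pass to ultrapowers at the outset, so that we are given an actual isometry $f$ of unitary groups, which we normalize by $f(1)=1$. For unitaries $u,v$ we then compute the sum and the product of
\[
\alpha=\ip{f(u)f(v)}{f(uv)}\qquad\text{and}\qquad\beta=\ip{f(v)f(u)}{f(uv)}.
\]
They turn out to be $1+\gamma$ and $\gamma$, where $\gamma=\ip{vu}{uv}$. Hence $\alpha=1$ or $\beta=1$, which says that $f(uv)$ is $f(u)f(v)$ or $f(v)f(u)$.

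Several ingredients are borrowed. Combining the Keisler--Shelah theorem with a rigidity statement is the pattern used in the introduction of \cite{GS}, there with Dye's theorem on group isomorphisms. The linear extension in Step 1 below is observed, for another purpose, in the proof of \cite[Proposition 4.1]{GS}. Step 2 is a standard proof of the result of Russo and Dye \cite{RD} that unital linear maps preserving unitaries are Jordan $*$-homomorphisms. The conclusion of Steps 3 and 4 is a case of theorems of Kadison \cite{kadison} and Herstein \cite{herstein}, and the use of the word $uvxvu$ comes from the ring-theoretic treatment of Jordan homomorphisms \cite{herstein,smiley}. Our contribution is the direct route, together with the computation of $\alpha\beta$ by Dixmier's averaging argument, which takes the place of those theorems. We have not seen this computation elsewhere. All four steps are proved in full.

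Throughout, $\tau$ is the normalized trace, $\ip xy=\tau(y^*x)$, and $\nor x_2=\ip xx^{1/2}$, while $\nor x$ is the operator norm. No separability is assumed. Beyond the rudiments of von Neumann algebras, we use only the following standard facts.

\begin{fact}\label{KS}
Two metric structures in the same language are elementarily equivalent if and only if, for some ultrafilter $\uu$, their ultrapowers along $\uu$ are isomorphic (\L o\'s, Keisler--Shelah; see \cite[\S5]{bbhu}). The ultrapower of a II$_1$ factor $M$ is its tracial ultrapower $M^\uu$, which is again a II$_1$ factor \cite[\S\S3.2, 4.1]{mtoa2}.
\end{fact}

\section{The class $\kop$}

The \emph{opposite} $N^{op}$ of a tracial von Neumann algebra $N$ has the same linear structure, involution, and trace as $N$, and its product is $(x,y)\mapsto yx$.

\begin{defn}[\cite{GS}]
A tracial von Neumann algebra $N$ belongs to $\kop$ if $N\equiv N^{op}$.
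\end{defn}

Directly from the definitions, $(N^{op})^\uu=(N^\uu)^{op}$, and $U(N^{op})=U(N)$ as $\Z_4$-metric spaces. The second equality explains why $\kop$ appears in Theorem \ref{main}: the space $U(N)$ cannot distinguish $N$ from its opposite.

\section{Isometries of unitary groups}

The whole of the work lies in the following statement.

\begin{prop}\label{rigid}
Let $M$ and $N$ be II$_1$ factors and let $f:U(M)\to U(N)$ be an isomorphism of $\Z_4$-metric spaces. Then $u\mapsto f(1)^*f(u)$ extends to a trace-preserving $*$-isomorphism of $M$ onto $N$ or onto $N^{op}$.
\end{prop}

We first record the form of Dixmier's averaging argument that we need.

\begin{lem}\label{average}
Let $N$ be a II$_1$ factor and $a,b\in N$. If $\tau(y^*ayb)$ has the same value for all $y\in U(N)$, then this value is $\tau(a)\tau(b)$.
\end{lem}

\begin{proof}
Let $K$ be the closed convex hull of $\{y^*ay:y\in U(N)\}$ in $L^2(N)$. It lies in $N$, since closed operator norm balls are $\nor\cdot_2$-complete. Its unique element of least $2$-norm is fixed by all unitary conjugations, so it is a scalar. As $\tau$ is constant on $K$, this element is $\tau(a)1$. Now $c\mapsto\tau(cb)$ is also constant on $K$, and we evaluate it at $c=\tau(a)1$.
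\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
Replacing $f$ by $f(1)^*f$, we may assume that $f(1)=1$.

\medskip
\noindent\textbf{Step 1: a linear extension.}
For unitaries $u,v$ we have
\[
\re\ip uv=1-\tfrac12\nor{u-v}_2^2,\qquad \im\ip uv=\re\ip u{iv},
\]
so $f$ preserves inner products. Therefore $\nor{\sum_j\lambda_jf(u_j)}_2=\nor{\sum_j\lambda_ju_j}_2$ for all finite linear combinations. A self-adjoint contraction $h$ is the average of the unitaries $h\pm i\sqrt{1-h^2}$, so every contraction is half a sum of four unitaries. It follows that $f$ extends to a linear bijection $T:M\to N$ which preserves inner products and satisfies $\nor{T(x)}\le2\nor x$. Since $T(1)=1$, it preserves the trace.

\medskip
\noindent\textbf{Step 2: two identities.}
For self-adjoint $h\in M$ and real $t$, the element
\[
T(e^{ith})=1+itT(h)-\tfrac12t^2T(h^2)+O(t^3)
\]
is unitary. The coefficient of $t$ in the equation $T(e^{ith})^*T(e^{ith})=1$ gives $T(h)^*=T(h)$, so $T$ preserves adjoints. The coefficient of $t^2$ then gives $T(h^2)=T(h)^2$. Polarizing and extending bilinearly, we obtain the first of the identities
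\begin{align}
T(xy+yx)&=T(x)T(y)+T(y)T(x),\label{sum}\\
T(xyx)&=T(x)T(y)T(x)\label{triple}
\end{align}
for all $x,y\in M$. The second follows from the first, because
\[
2xyx=x(xy+yx)+(xy+yx)x-(x^2y+yx^2).
\]

\medskip
\noindent\textbf{Step 3: a sum and a product.}
Fix $u,v\in U(M)$. Consider the unitaries
\[
p=T(u)T(v),\qquad q=T(v)T(u),\qquad r=T(uv),
\]
and put $\alpha=\ip pr$, $\beta=\ip qr$, and $\gamma=\ip{vu}{uv}$. By \eqref{sum},
\[
\alpha+\beta=\ip{T(uv+vu)}{T(uv)}=\ip{uv+vu}{uv}=1+\gamma.
\]
Now let $y\in U(N)$ be arbitrary, and write $y=T(x)$ with $x\in U(M)$. By \eqref{triple}, we have $T(uvxvu)=pyq$ and $T(uvxuv)=ryr$. Since left multiplication by the unitary $uvx$ preserves inner products,
\[
\gamma=\ip{uvx\,vu}{uvx\,uv}=\ip{pyq}{ryr}=\tau\bigl(y^*(r^*p)\,y\,(qr^*)\bigr).
\]
The left side does not depend on $y$, so Lemma \ref{average} gives $\gamma=\tau(r^*p)\tau(qr^*)=\alpha\beta$. Thus
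\begin{equation}\label{vieta}
(1-\alpha)(1-\beta)=0.
\end{equation}

\medskip
\noindent\textbf{Step 4: the same factor vanishes for every pair.}
Regard $\alpha$ and $\beta$ as functions of $(u,v)$, and suppose that $\alpha(u_0,v_0)\ne1$ and $\beta(u_1,v_1)\ne1$. For $j=0,1$, write $u_j=e^{ia_j}$ and $v_j=e^{ib_j}$ with $a_j,b_j\in M$ self-adjoint. For $t\in\mathbb R$, let
\[
u_t=e^{i((1-t)a_0+ta_1)},\qquad v_t=e^{i((1-t)b_0+tb_1)}.
\]
As $T$ is bounded, $1-\alpha(u_t,v_t)$ and $1-\beta(u_t,v_t)$ are real-analytic functions of $t$. Neither is identically zero, yet their product vanishes by \eqref{vieta}. This is impossible, so one of $\alpha,\beta$ is identically $1$.

Unit vectors with inner product $1$ are equal. Hence either $T(uv)=T(u)T(v)$ for all unitaries $u,v$, or $T(uv)=T(v)T(u)$ for all unitaries $u,v$. The unitaries span $M$, so $T$ is a $*$-isomorphism onto $N$ or onto $N^{op}$.
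\end{proof}

\section{Elementary equivalence of $\rm II_1$ factors}

For any ultrafilter $\uu$, the natural isometric embedding of $U(M)^\uu$ in $U(M^\uu)$ commutes with multiplication by $i$. It is also onto. Indeed, a unitary of $M^\uu$ has the form $e^{ih}$ with $h$ self-adjoint, and if $(h_j)$ is a bounded self-adjoint family representing $h$, then $(e^{ih_j})$ represents $e^{ih}$. We therefore identify these two $\Z_4$-metric spaces.

We can now treat arbitrary II$_1$ factors, as is done in \cite[Corollaries 3.3 and 3.6]{GS}.

\begin{thm}\label{general}
Let $M$ and $N$ be II$_1$ factors. Then $U(M)\equiv U(N)$ as $\Z_4$-metric spaces if and only if $M\equiv N$ or $M\equiv N^{op}$.
\end{thm}

\begin{proof}
By Fact \ref{KS}, the first condition says that $U(M^\uu)\cong U(N^\uu)$ as $\Z_4$-metric spaces for some $\uu$. The second says that $M^\uu\cong N^\uu$ or $M^\uu\cong(N^\uu)^{op}$ for some $\uu$. The first implies the second by Proposition \ref{rigid}, applied to the II$_1$ factors $M^\uu$ and $N^\uu$. The second implies the first by restricting the isomorphism to the unitaries.
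\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
When $N\in\kop$, the two alternatives in Theorem \ref{general} coincide.
\end{proof}

\section{Further remarks}

The proof of Theorem \ref{main} is now complete. We add that the expansion in Step 2 also shows that the metric determines the $\Z_4$-action up to sign. For the operator norm, isometries of unitary groups were described by Hatori and Moln\'ar \cite{HM}. We have not found the following $2$-norm statement in the literature.

\begin{prop}\label{sign}
Let $M$ and $N$ be II$_1$ factors and let $f:U(M)\to U(N)$ be a surjective $\nor\cdot_2$-isometry with $f(1)=1$. Then $f$ or $u\mapsto f(u)^*$ is an isomorphism of $\Z_4$-metric spaces.
\end{prop}

\begin{proof}
The map $f$ preserves $\re\ip\cdot\cdot$. As in Step 1, it extends to a bounded real-linear bijection $T:M\to N$ preserving $\re\ip\cdot\cdot$. Let $k\in M$ be skew-adjoint. The coefficient of $t$ in $T(e^{tk})^*T(e^{tk})=1$ shows that $T(k)$ is skew-adjoint. The same holds for $T^{-1}$, so $T$ maps the skew-adjoint elements of $M$ onto those of $N$. Taking orthogonal complements for $\re\ip\cdot\cdot$, we see that $T$ preserves self-adjointness. The coefficient of $t^2$ now gives $T(k^2)=T(k)^2$.

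Let $z=T(i1)$, a skew-adjoint unitary. Applying the last identity to $k+i1$, $k$, and $i1$ yields
\[
2T(ik)=zT(k)+T(k)z.
\]
Each of $T(ik)$, $zT(k)$, and $T(k)z$ has $2$-norm $\nor k_2$, so the three are equal by the parallelogram law. Thus $z$ commutes with every skew-adjoint element of $N$, and so $z=\pm i1$. Moreover, $T(ix)=zT(x)$ holds for $x=k$, and also for $x=ik$ because $z^2=-1$. By additivity it holds for all $x\in M$. If $z=i1$, then $f$ commutes with multiplication by $i$. If $z=-i1$, then the surjective isometry $u\mapsto f(u)^*$ does.
\end{proof}

\begin{cor}
Theorems \ref{main} and \ref{general} remain true when $U(M)$ and $U(N)$ are regarded as metric spaces with no further structure.
\end{cor}

\begin{proof}
If $U(M)\equiv U(N)$ as metric spaces, Fact \ref{KS} provides a surjective isometry $f:U(M^\uu)\to U(N^\uu)$. Proposition \ref{sign}, applied to $f(1)^*f$, shows that these two spaces are isomorphic as $\Z_4$-metric spaces. Hence $U(M)\equiv U(N)$ as $\Z_4$-metric spaces. The converse follows by forgetting the action.
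\end{proof}

\end{document}
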